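\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\upd}{\mathrm{upd}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pl}[1]{Player~$#1$}

\title{Characterising Finite-Memory Determinacy:\\
A Converse to the Gurevich--Harrington Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We determine the objectives for which finite memory suffices in two-player
games on graphs. An objective over a finite set of colours is $\omega$-regular
if and only if, in every countable arena, one of the players has a
finite-memory winning strategy. Previously, regularity had been derived only
from strategies whose memory sees nothing but colours. We allow the memory to
depend on the arena and to read its edges. It may even be infinite, as long as
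only finitely many of its states occur at each vertex. We extend the result to
payoff functions and to infinite sets of colours, and we show that it fails for
finitely branching arenas.
\end{abstract}

\section{Introduction}

A reactive system and its environment can be modelled as two players who move
a token along the coloured edges of a graph, the \emph{arena}. The
specification, or \emph{objective}, is a set of infinite sequences of colours,
and a correct controller is a strategy that keeps the play inside this set. To
be implemented, a strategy should remember only a bounded amount of information
about the past. The basic positive result is due to B\"uchi and
Landweber~\cite{BL69} for finite arenas and to Gurevich and
Harrington~\cite{GH82} for infinite ones: if the objective is $\omega$-regular,
then one of the players has a winning strategy with finite memory.

This guarantee is easily lost when the specification becomes quantitative. In
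mean-payoff parity games, for instance, optimal play may require infinite
memory~\cite{CHJ05}. Bouyer, Markey, Olschewski and Ummels~\cite{BMOU11}, who
use these games to compute most permissive strategies, point to this fact as an
obstacle to synthesis. One would therefore like to know how far the theorem of
Gurevich and Harrington extends beyond the $\omega$-regular objectives.

In this paper, we show that it does not extend at all. Let $W$ be any objective
over a finite set of colours, and suppose that in every countable arena one of
the players has a finite-memory winning strategy. Then $W$ is $\omega$-regular
(Theorem~\ref{thm:main}). We assume neither that $W$ is Borel nor that it is
prefix-independent, and the memory may depend on the arena and on the initial
vertex. It is even enough that the strategy uses finitely many memory states at
each single vertex. Hence every Borel objective falls into one of two extreme
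cases. Either one finite automaton provides the memory for both players in all
arenas, or in some countable arena the winner needs infinitely many memory
states at one vertex.

The closest earlier result is due to Bouyer, Randour and
Vandenhove~\cite{BRV23}, who derive $\omega$-regularity from \emph{chromatic}
finite memory, that is, memory that is updated by reading colours only. A
chromatic memory is an automaton on the alphabet of the objective, and their
parity automaton is built on top of it. In the usual notion of finite memory,
which is also the one in~\cite{BMOU11}, the strategy observes the path taken in
the arena. It may treat two paths with the same colours in unrelated ways, so
there is no automaton to start from. To our knowledge, the converse for this
notion has been open.

Our proof rests on a Ramsey-type property of loops (Lemma~\ref{lem:products}).
A player who wins the infinite repetition of each of two words can lose when
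the words are mixed. We show that every infinite family of such words has an
infinite subfamily that can be mixed at will. For this we use two games in
which one player offers a set of words and the other one picks from it. Once
the property is available, a game in which one player has to copy the moves of
the other shows that the winning loops form a regular language.

In the second part of the paper, we extend the characterisation to payoff
functions and to infinite sets of colours, and we show by examples that its
main hypotheses are needed.

\subsubsection{Related work}
Colcombet and Niwi\'nski~\cite{CN06} proved that parity conditions are the only
prefix-independent objectives for which both players have memoryless strategies
in all edge-coloured arenas. Berthon and Le~Roux~\cite{BLR26} study the
memoryless case with colours on vertices. The theorem of~\cite{BRV23}
generalises~\cite{CN06} to chromatic memory. It needs its hypothesis only on
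one-player arenas, whereas our proof uses two-player arenas.

Chromatic memory was introduced by Kopczy\'nski~\cite{Kop08}.
Casares~\cite{Cas22} showed that it can be more expensive than general memory.
Kozachinskiy~\cite{Koz24} gave an objective for which, on finite arenas, one
player needs only two states of general memory but no bounded amount of
chromatic memory suffices. The restriction in~\cite{BRV23} can therefore not be
removed by converting strategies one at a time.

The memory needed by a single player has been characterised for safety
objectives by Colcombet, Fijalkow and Horn~\cite{CFH14}, and in terms of ordered
universal graphs by Ohlmann~\cite{Ohl23} and by Casares and
Ohlmann~\cite{CO25a,CO25b}. Locally finite memory is studied in~\cite{CO25a}.
We take from~\cite{Ohl23,CO25a} the idea of letting the opponent offer a set of
options, and the game in Lemma~\ref{lem:residuals} is of the kind used
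in~\cite{CFH14,BRV23}. Describing an $\omega$-language by regular languages of
periods goes back to Calbrix, Nivat and Podelski~\cite{CNP93}.

On finite arenas the picture is different, since mean-payoff games are
memoryless determined~\cite{EM79} without being regular. Characterisations for
that setting, for memoryless and for chromatic strategies, can be found
in~\cite{GZ05,BLORV22}.

\section{Preliminaries}

Let $C$ be a nonempty set of \emph{colours}. Except in
Section~\ref{sec:infinite}, the set $C$ is finite. An \emph{arena} is a tuple
$G=(V_1,V_2,E)$, where $V=V_1\uplus V_2$ is a set of vertices and
$E\subseteq V\times C\times V$ is a set of edges such that every vertex has an
outgoing edge. The vertices in $V_p$ belong to \Pl{p}. The arena is
\emph{countable} if $V$ and $E$ are. A \emph{play} is an infinite path, and its
\emph{label} is its sequence of colours. An \emph{objective} is a set
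$W\subseteq C^\omega$. With respect to $W$, \Pl1 \emph{wins} the words in $W$
and \Pl2 wins all other infinite words.

\paragraph{Strategies.}
A \emph{strategy} for \Pl{p} from a vertex $v_0$ is a tuple
$\sigma=(M,m_0,\upd,\nxt)$, where $M$ is a set of \emph{memory states},
$m_0\in M$, $\upd\colon M\times E\to M$, and $\nxt\colon M\times V_p\to E$ is
such that $\nxt(m,v)$ leaves $v$. Every function from histories to moves can be
presented in this way, with histories as memory states. Let $e_0e_1\cdots$ be a
play from $v_0$, let $v_n$ be the source of $e_n$, and put
$m_{n+1}=\upd(m_n,e_n)$. The play is \emph{consistent} with $\sigma$ if
$e_n=\nxt(m_n,v_n)$ whenever $v_n\in V_p$. The strategy is \emph{winning} if
\Pl{p} wins the labels of all consistent plays. At most one player has a
winning strategy from $v_0$.

We write $M_\sigma(v)$ for the set of memory states $m_n$ that occur with
$v_n=v$ along some consistent play. The strategy $\sigma$ is \emph{memoryless}
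if $|M|=1$, \emph{finite-memory} if $M$ is finite, and \emph{locally finite} if
$M_\sigma(v)$ is finite for every $v\in V$. Its memory is \emph{chromatic} if
$\upd(m,e)$ depends only on $m$ and the colour of $e$.

\paragraph{Regular objectives.}
An objective is \emph{$\omega$-regular} if it is recognised by a finite
deterministic parity automaton. We use the following classical facts, which can
be found in~\cite{PP04}. A language $P\subseteq C^*$ is regular if and only if
there are finitely many sets $y^{-1}P=\{z\mid yz\in P\}$. An objective is
$\omega$-regular if and only if it is a finite union of sets $XY^\omega$ with
$X,Y\subseteq C^+$ regular. If $\varphi\colon C^+\to S$ is a morphism to a
finite semigroup, then every infinite word lies in a set
\[
  L(s,e)=\varphi^{-1}(s)\,\bigl(\varphi^{-1}(e)\bigr)^\omega
  \qquad\text{with } se=s \text{ and } ee=e .
\]
We also use that parity games on arbitrary arenas are determined with
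memoryless strategies~\cite{EJ91,Zie98}, and Ramsey's theorem: for every
colouring of the $d$-element subsets of an infinite set with finitely many
colours, there is an infinite subset on which the colouring is constant.

\paragraph{Convention.}
When we describe an arena, a \emph{path labelled by $x$}, where $x$ is a
nonempty finite word or an infinite word, runs through fresh vertices with one
outgoing edge each. The owner of these vertices is irrelevant.

\section{Finite-memory determinacy}

In this part we prove the characterisation. We first show that an objective
that can be played with locally finite memory has finitely many residuals. We
then study products of loops on one residual, and finally construct a finite
semigroup that recognises the objective.

\subsection{Definitions}

An objective is \emph{finite-memory determined} if, for every countable arena
and every vertex of it, one of the players has a finite-memory winning strategy
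from that vertex. It is \emph{tame} if the same holds with locally finite
strategies. In particular, if $W$ is tame and a player has a winning strategy
in a countable arena, then this player has a locally finite one.

The \emph{residuals} of $W$ are the objectives $u^{-1}W=\{w\mid uw\in W\}$ for
$u\in C^*$. The complement of a tame objective is tame, as we can exchange the
players. A residual $u^{-1}W$ of a tame objective is also tame, as we can put a
path labelled by $u$ in front of the initial vertex.

A \emph{loop} of an objective $R$ is a word $x\in C^+$ with $x^{-1}R=R$.
Products of loops are loops, and $R$ has the same loops as its complement. If
$x$ is a loop, then $w$ and $xw$ have the same winner with respect to $R$, for
every $w\in C^\omega$. We set
\[
  P_R=\{x\in C^+\mid x \text{ is a loop of } R \text{ and } x^\omega\in R\}.
\]

\begin{example}\label{ex:blocks}
Let $C=\{a,b\}$ and $x_i=a^{i+3}b$ for $i\in\bbN$. Let $W$ consist of the words
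that are not of the form $ux_i^\omega$. Every nonempty word is a loop of $W$.
\Pl2 wins each word $x_i^\omega$, but loses $(x_ix_j)^\omega$ whenever
$i\neq j$. So no two of these loops can be mixed.

Suppose that in each round \Pl2 names a number $k$ and \Pl1 plays some $x_i$
with $i\geq k$. Then \Pl1 wins with finite memory, by alternating between even
and odd indices. Suppose instead that \Pl2 offers two indices and \Pl1 has to
pick one of them. She still wins, by never repeating her previous choice, but
finite memory no longer suffices. These are essentially the two games in the
proof of Lemma~\ref{lem:products}.
\end{example}

\subsection{Residuals}

We will use the following folklore observation twice.

\begin{lemma}\label{lem:triangle}
Let $\mu\colon Y\times Z\to\{1,2\}$ be such that there are infinitely many
different functions $\mu(y,\cdot)$. Then there are $p\in\{1,2\}$ and sequences
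$(y_i)_{i\in\bbN}$ in $Y$ and $(z_i)_{i\in\bbN}$ in $Z$, both without
repetitions, such that
\[
  \mu(y_i,z_i)=p \ \text{ for all } i
  \qquad\text{and}\qquad
  \mu(y_i,z_j)\neq p \ \text{ for all } j<i .
\]
\end{lemma}

\begin{proof}
Let $Y_0\subseteq Y$ be an infinite set whose elements give pairwise different
functions. Given an infinite set $Y_i\subseteq Y_0$, choose $z_i$ such that
$\mu(\cdot,z_i)$ splits $Y_i$ into two nonempty parts. Let $Y_{i+1}$ be an
infinite part, and take $y_i$ from the other part. Then
$\mu(y_i,z_j)\neq\mu(y_j,z_j)$ for all $j<i$. Now keep infinitely many indices
$i$ for which $\mu(y_i,z_i)$ has the same value $p$. The two conditions exclude
repetitions.\qed
\end{proof}

\begin{lemma}\label{lem:residuals}
A tame objective has finitely many residuals.
\end{lemma}

\begin{proof}
Assume that $W$ is tame and has infinitely many residuals. For $y\in C^+$ and
$z\in C^\omega$, let $\mu(y,z)$ be the player who wins $yz$, and apply
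Lemma~\ref{lem:triangle}. Consider the following arena. The initial vertex
belongs to the opponent of \Pl{p} and has, for each $i$, a path labelled by
$y_i$ to a common vertex $v$. The vertex $v$ belongs to \Pl{p} and has, for
each $j$, an infinite path labelled by $z_j$.

\Pl{p} wins by answering $y_i$ with $z_i$, and therefore has a locally finite
winning strategy $\sigma$. Since $M_\sigma(v)$ is finite, $\sigma$ uses only
finitely many of the words $z_j$. The opponent defeats $\sigma$ by choosing an
index $i$ larger than all their indices, a contradiction.\qed
\end{proof}

\subsection{Products of loops}

The next lemma is the core of the proof. It is stated for a family indexed by
pairs because this is the form needed in Lemma~\ref{lem:regular}.

\begin{lemma}\label{lem:products}
Let $R$ be a tame objective, let $p\in\{1,2\}$, and let $x_{ij}$ be a loop of
$R$ for all natural numbers $i<j$. Assume that \Pl{p} wins $x_{ij}^\omega$ for
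all $i<j$. Then there is an infinite set $I\subseteq\bbN$ such that \Pl{p} wins
every infinite product of words $x_{ij}$ with $i,j\in I$ and $i<j$.
\end{lemma}

\begin{proof}
By complementing $R$ if necessary, we can assume that $p=2$. We are free to
restrict the indices to an infinite subset of $\bbN$ and to renumber this
subset in increasing order. We begin by doing so twice.

\paragraph{Step 1: common first letters.}
Colour each pair $i<j$ with the first four letters of $x_{ij}$, or with the
whole word if it is shorter. Since $C$ is finite, Ramsey's theorem lets us
assume that this colouring is constant. If the common colour has fewer than
four letters, then all the words $x_{ij}$ are equal and there is nothing to
prove. Hence we can assume that every $x_{ij}$ has at least four letters and
starts with the same two letters $ab$ (possibly $a=b$).

\paragraph{Step 2: only the order of the indices matters.}
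A \emph{list} of length $L\geq1$ is a sequence $(i_1,j_1)\cdots(i_L,j_L)$ of
pairs with $i_s<j_s$ for all $s$. The numbers $i_s$ and $j_s$ are its
\emph{entries}. The list is \emph{good} if
$(x_{i_1j_1}\cdots x_{i_Lj_L})^\omega\in R$. Two lists are \emph{similar} if an
increasing bijection between their sets of entries maps one list to the other.

There are finitely many similarity classes of each length. A class whose lists
have $d$ different entries contains exactly one list for each $d$-element set
of entries. By Ramsey's theorem, there are thus infinite sets
$\bbN=I_0\supseteq I_1\supseteq\cdots$ such that, among the lists of length $L$
with entries in $I_L$, being good depends only on the similarity class. Choose
$h_0<h_1<\cdots$ with $h_L\in I_L$, restrict the indices to these numbers, and
rename $h_L$ to $L$. We obtain:
\begin{equation}\label{eq:similar}
\parbox{0.85\linewidth}{if two lists of length $L$ are similar and all their
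entries are at least $L$, then both of them are good or neither is.}
\end{equation}

\paragraph{Step 3: the tail game.}
Consider the following countable arena. The initial vertex $v_0$ belongs to
\Pl2 and has an edge coloured $a$ to a vertex $k$, for each $k\in\bbN$. The
vertex $k$ belongs to \Pl1. For each pair with $k\leq i<j$, it has a path back
to $v_0$ that is labelled by $x_{ij}$ without its first letter. So, in each
round, \Pl2 names a bound and \Pl1 plays a loop whose indices respect this
bound.

Suppose that \Pl2 has a locally finite winning strategy $\tau$ for the
objective $R$. Since $M_\tau(v_0)$ is finite, the bounds named by $\tau$ have a
maximum $k^*$. Every infinite product of words $x_{ij}$ with $k^*\leq i<j$ is
then the label of a play consistent with $\tau$, and the lemma holds with
$I=\{i\mid i\geq k^*\}$.

Otherwise, \Pl1 has a locally finite winning strategy $\sigma$, because $R$ is
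tame. We show that this case is impossible. For $t\in\bbN$, put
$y_t=x_{2t,2t+1}$.

\begin{claim}
There is a number $q\geq1$ with the following property. If $L$ is a positive
multiple of $q$ and $t_0,\dots,t_{L-1}\geq L$ are pairwise different, then
$(y_{t_0}\cdots y_{t_{L-1}})^\omega\in R$.
\end{claim}

Let $m\in M_\sigma(v_0)$ and $k\in\bbN$. If a round starts in memory state $m$
and \Pl2 names $k$, then $\sigma$ chooses some pair $\pi(m,k)$ and the round
ends in some memory state $\nu(m,k)\in M_\sigma(v_0)$. Since $M_\sigma(v_0)$ is
finite, we can choose for each $m$ a state $\nu(m)$ that equals $\nu(m,k)$ for
infinitely many $k$. The map $m\mapsto\nu(m)$ has a cycle
$n_0,n_1,\dots,n_q=n_0$ with $q\geq1$. For $0\leq s<q$, let
\[
  \Pi_s=\{\pi(n_s,k)\mid k\in\bbN,\ \nu(n_s,k)=n_{s+1}\}.
\]
Each set $\Pi_s$ contains pairs both of whose entries are arbitrarily large.

Some finite path consistent with $\sigma$ reaches $v_0$ in memory state $n_0$,
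and its label is empty or a loop. From there, \Pl2 can make $\sigma$ play any
sequence of pairs $\pi_0\pi_1\cdots$ with $\pi_s\in\Pi_{s\bmod q}$ for all $s$.
As $\sigma$ is winning, it follows that a list $\pi_0\cdots\pi_{L-1}$ is good
whenever $q$ divides $L$ and $\pi_s\in\Pi_{s\bmod q}$ for all $s<L$.

Now let $L$ and $t_0,\dots,t_{L-1}$ be as in the claim. Go through the
positions $s<L$ in increasing order of $t_s$. For each of them choose a pair
$\pi_s\in\Pi_{s\bmod q}$ whose entries are at least $L$ and exceed all entries
chosen before. The list $\pi_0\cdots\pi_{L-1}$ is good, and it is similar to
the list $(2t_0,2t_0+1)\cdots(2t_{L-1},2t_{L-1}+1)$. By~\eqref{eq:similar}, the
latter list is good as well. This proves the claim.

\paragraph{Step 4: the set game.}
Consider a second countable arena, in which a round consists of three moves.
\begin{enumerate}
\item At the initial vertex $v_0$, \Pl1 chooses a number $n\geq1$ by taking an
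  edge coloured $a$ to the vertex $n$.
\item There, \Pl2 offers a set $B\subseteq\{n,n+1,\dots\}$ with $|B|=n$ by
  taking an edge coloured $b$ to the vertex $B$.
\item There, \Pl1 picks some $t\in B$ by taking a path back to $v_0$ that is
  labelled by $y_t$ without its first two letters.
\end{enumerate}
The label of the round is $y_t$. We show that neither player has a locally
finite winning strategy for $R$ in this arena, which contradicts the tameness
of $R$.

Let $\sigma'$ be a locally finite strategy for \Pl1, let
$m\in M_{\sigma'}(v_0)$, and let $n$ be the number that $\sigma'$ chooses in
memory state $m$. Call $t$ \emph{available at $m$} if, in a round starting in
$m$, some offer makes $\sigma'$ pick $t$. Fewer than $n$ of the numbers
$t\geq n$ are unavailable at $m$, since otherwise \Pl2 could offer a set of
unavailable numbers. As $M_{\sigma'}(v_0)$ is finite, some number $t$ is
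available at all its elements. Hence a play with label $y_t^\omega$ is
consistent with $\sigma'$. By the hypothesis of the lemma, $y_t^\omega\notin R$,
so $\sigma'$ is not winning.

Let $\tau'$ be a locally finite strategy for \Pl2, and put
\[
  D=M_{\tau'}(v_0)\times\{0,\dots,q-1\},\qquad n=|D| .
\]
For $m\in M_{\tau'}(v_0)$, let $B_m$ be the set that $\tau'$ offers if a round
starts in $m$ and \Pl1 chooses this number $n$. Every $B_m$ has $n$ elements,
so we can greedily choose pairwise different numbers $t(m,s)\in B_m$, one for
each $(m,s)\in D$. Now let \Pl1 play as follows. If round $r$ starts with
$\tau'$ in memory state $m$, then she chooses $n$ and picks $t(m,r\bmod q)$.

The pair $(m,r\bmod q)\in D$ of one round determines the pair of the next
round. So these pairs eventually run around a simple cycle in $D$, whose length
$L$ is at most $n$ and is a multiple of $q$. The numbers $t_0,\dots,t_{L-1}$
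picked along the cycle are pairwise different and at least $n\geq L$. The label
of the play thus consists of finitely many loops followed by
$(y_{t_0}\cdots y_{t_{L-1}})^\omega$. By the claim, it belongs to $R$, so
$\tau'$ is not winning.\qed
\end{proof}

\subsection{Regularity}

\begin{lemma}\label{lem:regular}
If $W$ is tame and $R$ is a residual of $W$, then $P_R$ is regular.
\end{lemma}

\begin{proof}
Assume otherwise. Then there is an infinite set $Y\subseteq C^+$ such that the
sets $y^{-1}P_R$ for $y\in Y$ are pairwise different. By
Lemma~\ref{lem:residuals}, we can assume that $y^{-1}R$ is the same residual
$R'$ for all $y\in Y$. Let $Z=\{z\in C^*\mid z^{-1}R'=R\}$. For $y\in Y$, the
word $yz$ is a loop of $R$ if and only if $z\in Z$. In particular,
$y^{-1}P_R\subseteq Z$.

For $y\in Y$ and $z\in Z$, let $\mu(y,z)$ be the player who wins $(yz)^\omega$
with respect to $R$. The functions $\mu(y,\cdot)$ are pairwise different, so
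Lemma~\ref{lem:triangle} yields a player $p$ and words $y_i$ and $z_i$. After
dropping at most one index, all words $z_i$ are nonempty. \Pl{p} wins
$(y_iz_i)^\omega$ for all $i$, and the opponent wins $(y_iz_j)^\omega$ for all
$j<i$.

The objective $R$ is tame, so we can use Lemma~\ref{lem:products}. We first
apply it to \Pl{p} and the family $x_{ij}=y_iz_i$. Inside the resulting index
set, we apply it again, to the opponent and the family $x_{ij}=y_jz_i$. This
gives an infinite set $I\subseteq\bbN$ such that
\begin{enumerate}
\item[(a)] \Pl{p} wins every infinite product of words $y_iz_i$ with $i\in I$;
\item[(b)] the opponent wins every infinite product of words $y_iz_j$ with
  $i,j\in I$ and $j<i$.
\end{enumerate}

Consider the following arena with objective $R$. The initial vertex $v_0$
belongs to the opponent and has, for each $i\in I$, a path labelled by $y_i$ to
a vertex $v_1$. The vertex $v_1$ belongs to \Pl{p} and has, for each $j\in I$,
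a path labelled by $z_j$ back to $v_0$. By~(a), \Pl{p} wins by always answering
$y_i$ with $z_i$, and therefore has a locally finite winning strategy $\sigma$.
Since $M_\sigma(v_1)$ is finite, $\sigma$ uses only finitely many of the words
$z_j$. Let $i\in I$ exceed all their indices. By~(b), the opponent defeats
$\sigma$ by playing $y_i$ in every round, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For an objective $W$ over a finite set of colours, the following statements are
equivalent.
\begin{enumerate}
\item $W$ is $\omega$-regular.
\item There is a single finite chromatic memory such that, in every arena and
  from every vertex, one of the players has a winning strategy with this
  memory.
\item $W$ is finite-memory determined.
\item $W$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication from 1 to 2 is classical. The product of the arena with a
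deterministic parity automaton for $W$ is a parity game, and a memoryless
winning strategy in the product is a winning strategy that uses the automaton
as its memory. The implications from 2 to 3 and from 3 to 4 are immediate.

Assume that $W$ is tame. By Lemmas~\ref{lem:residuals} and~\ref{lem:regular},
there is a morphism $\varphi\colon C^+\to S$ to a finite semigroup such that
$\varphi(x)$ determines $x^{-1}W$ and determines, for every residual $R$,
whether $x\in P_R$. Indeed, we can take the product of the transition
semigroups of the residual automaton of $W$ and of finite automata for the
languages $P_R$. The finitely many sets $L(s,e)$ with $se=s$ and $ee=e$ cover
$C^\omega$. It therefore suffices to show that each of them is contained in $W$
or disjoint from $W$.

Fix such a pair $(s,e)$ with $L(s,e)\neq\emptyset$. Let $R$ be the residual
$x^{-1}W$ common to all words $x\in\varphi^{-1}(s)$. Since $se=s$, every word
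in $\varphi^{-1}(e)$ is a loop of $R$. By the choice of $\varphi$, one and the
same player $p$ wins $z^\omega$ with respect to $R$ for all
$z\in\varphi^{-1}(e)$.

Let $w=x_0x_1x_2\cdots$ with $\varphi(x_0)=s$ and $\varphi(x_i)=e$ for all
$i\geq1$, and let $p'$ be the winner of $w$ with respect to $W$. Then \Pl{p'}
wins $x_1x_2\cdots$ with respect to $R$. Consider the arena with objective $R$
in which the initial vertex belongs to \Pl{p'} and has, for each $i\geq1$, a
path labelled by $x_i$ back to itself. \Pl{p'} has a winning strategy here, and
hence a locally finite one. In the unique play consistent with it, some memory
state occurs twice at the initial vertex. So the label of this play is
$yz^\omega$, where $y$ and $z$ are products of words $x_i$ with $i\geq1$ and
$z$ is nonempty. As $y$ is empty or a loop, \Pl{p'} wins $z^\omega$. Since
$ee=e$, we have $\varphi(z)=e$, and therefore $p'=p$. Thus all words in
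$L(s,e)$ have the same winner.\qed
\end{proof}

Games with Borel objectives are determined~\cite{Mar75}, so the equivalence of
statements 1 and 4 has the following consequence.

\begin{corollary}
If a Borel objective is not $\omega$-regular, then there is a countable arena
with an initial vertex from which one of the players has a winning strategy,
but every winning strategy uses infinitely many memory states at some vertex.
\end{corollary}

The theorem also transfers the closure properties of $\omega$-regular
languages.

\begin{corollary}
Finite-memory determined objectives are closed under union, intersection and
complement.
\end{corollary}

The analogous statement for finite arenas is false: mean-payoff objectives and
parity objectives are memoryless determined there, but their conjunction can
require infinite memory~\cite{CHJ05,BMOU11}.

\section{Extensions and limits}

We now carry Theorem~\ref{thm:main} over to payoff functions and to infinite
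sets of colours, and then examine its remaining hypotheses.

\subsection{Payoff functions}

Let $f\colon C^\omega\to\bbR\cup\{\pm\infty\}$. Strategies $\sigma$ for \Pl1
and $\tau$ for \Pl2 from the same vertex form an \emph{optimal pair} if there
is a value $t$ such that $f\geq t$ on all plays consistent with $\sigma$ and
$f\leq t$ on all plays consistent with $\tau$.

\begin{theorem}
There is an optimal pair of finite-memory strategies from every vertex of every
countable arena if and only if $f$ takes finitely many values and each set
$f^{-1}(t)$ is $\omega$-regular.
\end{theorem}

\begin{proof}
Assume that such pairs exist. If $f$ takes infinitely many values, then there
are words $w_n$ such that $f(w_n)$ is strictly increasing or strictly
decreasing. Let \Pl1 in the first case, and \Pl2 in the second, choose among
infinite paths labelled by these words. This arena has no optimal pair, so $f$
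takes finitely many values. For each $s$, the objective $\{f\geq s\}$ is
finite-memory determined: given an optimal pair $(\sigma,\tau)$ with value $t$,
the strategy $\sigma$ is winning if $t\geq s$, and $\tau$ is winning otherwise.
By Theorem~\ref{thm:main}, these objectives are $\omega$-regular, and hence so
are the sets $f^{-1}(t)$.

Conversely, fix an arena and a vertex, and let $t$ be the largest value of $f$
such that \Pl1 has a winning strategy for $\{f\geq t\}$. She has none for
$\{f>t\}$. Both objectives are $\omega$-regular, so Theorem~\ref{thm:main}
provides a finite-memory winning strategy for \Pl1 in the first game and one
for \Pl2 in the second. They form an optimal pair.\qed
\end{proof}

\subsection{Infinitely many colours}
\label{sec:infinite}

Let $C$ now be arbitrary. We still call an objective $\omega$-regular if it is
recognised by a deterministic parity automaton with finitely many states and
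priorities. An \emph{arena with silent edges} may also have edges without a
colour, provided that no infinite path consists of such edges only. Silent
edges do not contribute to the label of a play. A general memory may be updated
on them, while a chromatic memory stays unchanged.

\begin{theorem}\label{thm:silent}
Theorem~\ref{thm:main} holds for every set of colours if silent edges are
allowed in the arenas of statements 2, 3 and 4.
\end{theorem}

\begin{proof}
For the implication from 1 to 2, let the automaton keep its state on silent
edges, and give these edges a priority that is less significant than all
others.

For the implication from 4 to 1, note that all arenas in our proofs are
countable regardless of $C$. The finiteness of $C$ was used in Step~1 of
Lemma~\ref{lem:products}, whose only purpose is to supply colours for the edges
on which the players make their choices. We omit this step. In the tail game
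and the set game, we make every choice along a silent edge, and we let the last
choice of a round be followed by a path labelled by the whole loop. The rest of
the argument is unchanged. At the end, $W$ is a union of sets $L(s,e)$ for a
morphism $\varphi$ to a finite semigroup. It is therefore the inverse image of
an $\omega$-regular language over the finite alphabet $\varphi(C)$, and thus
$\omega$-regular.\qed
\end{proof}

The silent edges cannot be omitted. The strategy for \Pl2 in the following
proof uses an idea of Casares~\cite{Cas22}.

\begin{proposition}
Let $C=\bbN$, and let $W$ be the set of eventually constant words. Then $W$ is
not $\omega$-regular, but in every arena without silent edges and from every
vertex, one of the players wins with at most two memory states.
\end{proposition}

\begin{proof}
In any finite automaton there are colours $c\neq d$ with the same transitions
and priorities. The automaton cannot distinguish $c^\omega$ from $(cd)^\omega$,
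so $W$ is not $\omega$-regular.

Fix an arena. For $Y\subseteq V$ and $c\in\bbN$, let $S_c(Y)$ be the set of
vertices from which \Pl1 can ensure that all edges have colour $c$, up to and
excluding the first edge (if any) whose target is in $Y$. This is a safety
game, so both players have memoryless strategies on their winning regions. For
ordinals $\alpha$, let $Y_\alpha=\bigcup_{\beta<\alpha}\bigcup_cS_c(Y_\beta)$.
This increasing sequence stabilises at a set $Y$ with $S_c(Y)\subseteq Y$ for
all $c$.

The \emph{rank} of $v\in Y$ is the lexicographically least pair $(\beta,c)$
with $v\in S_c(Y_\beta)$. At such a vertex, let \Pl1 follow her memoryless
strategy for $S_c(Y_\beta)$. Along a consistent play the rank never increases,
and an edge that preserves the rank $(\beta,c)$ has colour $c$. So \Pl1 wins
from $Y$ without memory.

For every $c$, \Pl2 has a memoryless strategy $\tau_c$ that, from each vertex
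outside $Y$, forces an edge of a colour other than $c$ and avoids $Y$ up to and
including that edge. In particular, \Pl1 has no edge from outside $Y$ into $Y$.
Discard the edges of \Pl2 that lead into $Y$, and consider a vertex $v\notin Y$
of \Pl2. If all remaining edges from $v$ have the same colour $c$, he follows
$\tau_c$. Otherwise, he fixes two edges from $v$ with different colours. When
an edge enters $v$, one bit of memory records which of the two he will take,
chosen so that its colour differs from that of the entering edge. A consistent
play from outside $Y$ whose label ends in $c^\omega$ would eventually avoid the
vertices of the second kind. It would then follow $\tau_c$ forever, which is
impossible.\qed
\end{proof}

\subsection{Weaker hypotheses}

Let $C$ be finite again. Theorem~\ref{thm:main} needs arenas with infinite
branching, and it needs finite memory for both players. Two well-known
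objectives show this.

\begin{example}
Let $C=\{0,1\}$ and $f(w)=\sum_{n\geq0}2^{-n-1}w_n$. Let $t\in(0,1)$ be
irrational, and let $W=\{f\geq t\}$. The prefix of length $n$ of the binary
expansion of $t$ has the residual $\{f\geq 2^nt\bmod1\}$. These residuals are
pairwise different, so $W$ is not $\omega$-regular. However, $W$ is memoryless
determined on finitely branching arenas, by Shapley's argument~\cite{Sha53}.
There is a unique bounded function $\val$ such that $\val(v)$ is the maximum
(for $v\in V_1$) or the minimum (for $v\in V_2$) of $(c+\val(v'))/2$ over all
edges $(v,c,v')$. By always taking an edge that attains the optimum, \Pl1
ensures $f\geq\val(v_0)$ and \Pl2 ensures $f\leq\val(v_0)$.
\end{example}

\begin{example}
Let $C=\{-1,1\}$, and let $W$ consist of the words all of whose prefixes have a
nonnegative sum. This objective has infinitely many residuals. Yet, in every
arena, \Pl1 has a memoryless winning strategy wherever she has a winning
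strategy. Indeed, let $g(v)\in\bbN\cup\{\infty\}$ be the least initial credit
with which she can keep the sum nonnegative from $v$. If $g(v)$ is finite, then
$g(v')\leq g(v)+c$ holds for some edge $(v,c,v')$ if $v\in V_1$, and for all
such edges if $v\in V_2$. Taking such edges wins from every vertex with
$g(v)=0$.
\end{example}

\section{Conclusion}

We have shown that the $\omega$-regular objectives are exactly those for which
games on countable arenas can be won with finite memory. When both players are
considered, it makes no difference whether the memory is chromatic, finite, or
merely finite at each vertex.

Two questions are not settled by our proof. The counterexample for finitely
branching arenas depends on the beginning of the play, and we do not know
whether there is a prefix-independent one. Moreover, for quantitative
objectives one may ask only for finite-memory strategies that are
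$\varepsilon$-optimal, as proposed in~\cite{BMOU11} for mean-payoff parity
games. It remains to characterise the payoff functions for which both players
have such strategies in all countable arenas.

\end{document}
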